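\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}

\title[From acceptance probabilities to optimal thresholds]{Sample-driven optimal stopping: From acceptance probabilities to optimal thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A decision maker samples each of $N$ items with probability $p$, inspects the others in random order, and must pick one of them using relative ranks only. Correa, Cristi, Epstein and Soto proved that a sequence of time thresholds attains the best competitive ratio $\alpha(p)$ against adversarial values, and that $p\alpha^*\le\alpha(p)\le\alpha^*$, where $\alpha^*\approx0.745$ is the constant of the i.i.d.~prophet inequality.

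We give a short, self-contained proof. We describe an algorithm by the probabilities with which it accepts each relative rank, and recover the thresholds from these probabilities by a single integral. This one formula gives both the optimality of thresholds and the guarantee. It also sharpens the bound $p\alpha^*$ to $\alpha^*p\ln(1/p)/(1-p)$.
\end{abstract}

\maketitle

\section{Introduction}

The secretary problem and the i.i.d.~prophet inequality make opposite assumptions about what a decision maker (DM) knows. In the first she can only compare the items she has seen, and she can secure a fraction $1/e$ of the best value. In the second she knows the distribution of the values, and the optimal fraction rises to $\alpha^*\approx0.745$ \cite{HK82,K86,CFHOV17}.

Samples interpolate between these assumptions. For $n$ values from an unknown distribution, Correa et al.~\cite{CDFS19} approached $\alpha^*$ with quadratically many samples, and Rubinstein et al.~\cite{RWW20} with linearly many. Campbell and Samuels \cite{CS81} and Kaplan et al.~\cite{KNR20} studied models with no distribution, in which a random part of the items is shown in advance. Correa, Cristi, Epstein and Soto \cite{CCES} solved the ordinal problem in which a fraction $p$ is shown, which they call $p$-DOS. Their main result has two parts. First, the optimal ratio $\alpha(p)$ is attained by a threshold algorithm, of the kind studied by Mucci \cite{M73}, which accepts relative rank $\ell$ from some time $t_\ell$ on. Second, $p\alpha^*\le\tilde\alpha(p)\le\alpha(p)\le\alpha^*$, where $\tilde\alpha(p)$ is the root of an explicit equation.

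The proof in \cite{CCES}, the only one we know, treats the two parts separately. The first uses an infinite sequence of mass transports, a convergence argument, and a family of differential equations. The second solves an infinite system for the thresholds and finds the limit of $\tilde\alpha(p)$ by l'H\^opital's rule. The bound $p\alpha^*$ then needs a chain of derivative estimates ending in a numerical check, and the bound $\alpha(p)\le\alpha^*$ is imported from the i.i.d.~problem.

\subsection*{Our results and overview of the paper}
We derive both parts from one identity. Suppose that we want to accept relative rank $\ell$ with probability $m_\ell$. After the definitions in Section~\ref{sec:prelim}, we show in Section~\ref{sec:thresholds} that the thresholds doing so in the limit problem are
\[
t_\ell=\exp\left(-\int_0^{m_\ell}\frac{dx}{1-\sum_s(m_s-x)^+}\right).
\]
When $m$ comes from an arbitrary solution, the formula gives a dominating threshold solution in one step (Theorem~\ref{thm:structure}).

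In Section~\ref{sec:adv} we deduce the optimal ratio in both sampling models (Theorem~\ref{thm:opt}), and then apply the formula to a geometric sequence $m$. The sum in the denominator becomes a Riemann sum for the function that defines $\alpha^*$. Comparing it with its integral gives $\tilde\alpha(p)\ge\alpha^*p\ln(1/p)/(1-p)$, which contains both the linear bound and the limit as $p\to1$ (Theorem~\ref{thm:bounds}). We also prove $\alpha(p)\le\alpha^*$ directly. These results imply Theorems 2, 8, 9, 12 and 13 of \cite{CCES}.\footnote{Numbering and comparisons refer to the arXiv version dated July 2021. We do not revisit its numerical tables, its applications to known values, or its multiple-choice problems.} No result from the literature is assumed. Three routine verifications are in the appendix.

Much of the framework is borrowed. The linear constraints are due to Buchbinder et al.~\cite{BJS14}, with continuous versions in \cite{CCJ15,CCES}, and uniform arrival times appear in Gianini and Samuels \cite{GS76}. From \cite{CCES} we take the plan of moving mass to later times and then sorting, the argument for Lemma~\ref{lem:alg}, and inequality \eqref{eq:diag}. Our thresholds for $\tilde\alpha(p)$ are theirs, obtained in a different way. Fixing selection probabilities and then solving for a schedule is also the approach of Peng and Tang \cite{PT22} to order selection, and our upper bound is close in spirit to a tangent comparison of Singhal \cite[Section~3.2]{S26}.

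\section{Preliminaries}\label{sec:prelim}

\subsection{$p$-DOS with adversarial values}
Fix $p\in[0,1)$. Items $1,\dots,N$, numbered from best to worst, have values $Y_1\ge\dots\ge Y_N\ge0$ and appear in uniformly random order. The first $H$ form the \emph{information set} and cannot be selected. The others form the \emph{online set}. Under \emph{independent sampling}, $H\sim\Bin(N,p)$ is independent of the order. Under \emph{dependent sampling}, $H=\lfloor pN\rfloor$. The DM knows $N$, $p$ and $H$, may randomize, and observes only relative ranks. She may select one item, at the moment it appears. An item is an \emph{$\ell$-local maximum} if it is the $\ell$-th best seen so far.

Let $J$ be the selected item and $J^*$ the best online item. Each is $\infty$ if there is no such item, and $Y_\infty=0$. Every $Y$ is a non-negative combination of vectors $(1,\dots,1,0,\dots,0)$, so the competitive ratio of an algorithm is
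\begin{equation}\label{eq:ratio}
\inf_Y\frac{\E(Y_J)}{\E(Y_{J^*})}=\min_{1\le k\le N}\frac{\PP(J\le k)}{\PP(J^*\le k)}.
\end{equation}
Here $\PP(J^*\le k)$ equals $1-p^k$ under independent sampling and is at least $1-p^k$ under dependent sampling. The optimal ratios in these two models are denoted by $\beta_{N,p}$ and $\alpha_{N,p}$, respectively. Their limits in $N$, which we will show to exist, are $\beta(p)$ and $\alpha(p)$. All constants in $O(\cdot)$ are absolute.

\subsection{Threshold algorithms}
Under independent sampling the DM can draw $H$ uniform times in $[0,p]$ and $N-H$ in $[p,1]$, and assign them to the positions in increasing order. The items then have independent uniform \emph{arrival times} in $[0,1]$. A \emph{threshold sequence} is a sequence $p\le t_1\le t_2\le\dots\le1$. The algorithm $\ALG_t$ selects the first item that, for some $\ell$, is an $\ell$-local maximum arriving at time $t_\ell$ or later.

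\subsection{The constants}
For $y\in(0,1]$ and $a\in(0,1]$ let
\[
g(y)=\int_0^\infty(e^{-u}-y)^+\,du=1-y+y\ln y,\qquad I(a)=\int_0^1\frac{dy}{1/a-g(y)}.
\]
The function $I$ is strictly increasing, and $\alpha^*\in(0,1)$ is defined by $I(\alpha^*)=1$. For $p\in(0,1)$, the number $\tilde\alpha(p)$ is defined in \cite{CCES} as the solution $a\in(0,1)$ of
\begin{equation}\label{eq:tilde}
\ln p+\frac{a(1-p)^2}{p}=\sum_{i\ge1}\frac{\ln\gamma_{i+1}}{i(i+1)},\qquad \gamma_i=1-a+a\bigl(ip^{i-1}-(i-1)p^i\bigr).
\end{equation}
Existence and uniqueness of this solution will come out of our proof.

\section{Threshold solutions}\label{sec:thresholds}

In this section we state the limit problem, compute thresholds from acceptance probabilities, and show that thresholds dominate every other solution.

\subsection{Limit problem}\label{sec:limit}
A measurable function $q\colon(p,1)\times\N\to[0,\infty)$ is \emph{feasible} if
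\begin{equation}\label{eq:feas}
\tau q(\tau,\ell)\le S_q(\tau):=1-\int_p^\tau\sum_{s\ge1}q(u,s)\,du\qquad\text{for all }\tau\in(p,1),\ \ell\ge1.
\end{equation}
One should read $q(\tau,\ell)$ as the density of stopping at time $\tau$ with an $\ell$-local maximum. The counterpart of $\PP(J\le k)$ is
\[
F_k(q)=\sum_{\ell\ge1}\int_p^1q(\tau,\ell)\,b_{k,\ell}(\tau)\,d\tau,
\]
where
\[
b_{k,\ell}(\tau)=\PP(\Bin(k,\tau)\ge\ell)=\sum_{j=\ell}^k\binom{j-1}{\ell-1}\tau^\ell(1-\tau)^{j-\ell}.
\]
Note that $b_{k,\ell}(\tau)$ is non-decreasing in $k$ and $\tau$ and non-increasing in $\ell$, and that $\sum_\ell b_{k,\ell}(\tau)=k\tau$.

For any sequence $t$ in $[0,1]$, monotone or not, put
\[
\Pi_t(\tau)=\prod_{\ell\ge1}\min\Bigl(1,\frac{t_\ell}{\tau}\Bigr),\qquad
q_t(\tau,\ell)=\mathbf 1_{\{\tau\ge t_\ell\}}\frac{\Pi_t(\tau)}{\tau},\qquad F_k(t)=F_k(q_t).
\]
Let $t$ be a threshold sequence with $t_1>0$. On $[t_i,t_{i+1})$ we have $\Pi_t(\tau)=t_1\cdots t_i/\tau^i$, so $-\Pi_t'=\sum_\ell q_t(\cdot,\ell)$. Thus $S_{q_t}=\Pi_t$ before time $\sup_\ell t_\ell$, and $q_t$ vanishes after that time. It follows that $q_t$ is feasible and, if $t_\ell\to1$, that \eqref{eq:feas} is tight whenever $\tau\ge t_\ell$. If $t_1=0$, then $q_t=0$ is feasible as well.

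The next two lemmas connect the limit problem with algorithms. They are proved in Appendix~\ref{app:A}.

\begin{lem}\label{lem:alg}
Under independent sampling, $\ALG_t$ satisfies $\PP(J\le k)\ge F_k(t)$ for all $k\le N$.
\end{lem}

\begin{lem}\label{lem:disc}
For every algorithm on $N$ items, in either sampling model, there is a feasible $q$ such that $F_k(q)\ge\PP(J\le k)-O(k/\sqrt N)$ for all $k\ge1$.
\end{lem}

\subsection{Finding the thresholds}
Let $m_1,m_2,\ldots\ge0$ satisfy $\sum_\ell m_\ell\le1$. For $x\ge0$ define
\begin{equation}\label{eq:Phi}
\Phi(x)=1-\sum_{\ell\ge1}(m_\ell-x)^+,\qquad\theta(x)=\exp\left(-\int_0^x\frac{du}{\Phi(u)}\right).
\end{equation}
On $(0,\infty)$ the function $\Phi$ is positive, continuous and piecewise linear, with slope $\#\{\ell:m_\ell>x\}$. It equals $1$ for $x\ge1$. If $1/\Phi$ is integrable near $0$, then $\theta$ is a decreasing bijection from $[0,\infty)$ onto $(0,1]$.

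\begin{lem}\label{lem:key}
Suppose that $1/\Phi$ is integrable near $0$, and let $t_\ell=\theta(m_\ell)$. Then
\[
\int_{\theta(x)}^1\Pi_t(\tau)\,\frac{d\tau}{\tau}=x\qquad\text{for all }x\ge0.
\]
\end{lem}

\begin{proof}
For $x>0$,
\[
-\ln\Pi_t(\theta(x))=\sum_{\ell:\,m_\ell>x}\int_x^{m_\ell}\frac{du}{\Phi(u)}=\int_x^\infty\frac{\Phi'(u)}{\Phi(u)}\,du=-\ln\Phi(x).
\]
Hence $\Pi_t\circ\theta=\Phi$. Now substitute $\tau=\theta(u)$, for which $d\tau/\tau=-du/\Phi(u)$.
\end{proof}

Taking $x=m_\ell$ shows that $q_t(\cdot,\ell)$ has total mass $m_\ell$, as announced in the introduction.

\subsection{Structure of optimal solutions}

\begin{thm}\label{thm:structure}
For every feasible $q$ there is a threshold sequence $t$, with $t_1>0$ and $t_\ell\to1$, such that $F_k(t)\ge F_k(q)$ for all $k\ge1$.
\end{thm}

\begin{proof}
Let
\[
m_\ell=\int_p^1q(u,\ell)\,du,\qquad Q_\ell(\tau)=\int_\tau^1q(u,\ell)\,du,\qquad z(\tau)=\int_\tau^1S_q(u)\,\frac{du}{u}.
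\]
By \eqref{eq:feas} we have $\sum_\ell m_\ell\le1$ and $Q_\ell(\tau)\le\min(m_\ell,z(\tau))$. With $\Phi$ and $\theta$ as in \eqref{eq:Phi}, this gives
\[
0\le-\tau z'(\tau)=S_q(\tau)=1-\sum_\ell\bigl(m_\ell-Q_\ell(\tau)\bigr)\le\Phi(z(\tau)).
\]
Separating variables on the interval where $z>0$, we obtain $\int_0^{z(\tau)}du/\Phi(u)\le\ln(1/\tau)$. Since $z>0$ near $p$, the function $1/\Phi$ is integrable near $0$, and the inequality says that $z(\tau)\le\theta^{-1}(\tau)$.

Set $t_\ell=\theta(m_\ell)>0$. Letting $\tau\downarrow p$ in $\theta(Q_\ell(\tau))\ge\theta(z(\tau))\ge\tau$ shows that $t_\ell\ge p$. By Lemma~\ref{lem:key},
\[
\int_\tau^1q_t(u,\ell)\,du=\min\bigl(m_\ell,\theta^{-1}(\tau)\bigr)\ge Q_\ell(\tau)\qquad\text{for all }\tau\in(p,1).
\]
As $b_{k,\ell}$ is non-negative and non-decreasing in $\tau$, we conclude that $F_k(t)\ge F_k(q)$.

Finally, $t_\ell\to1$ because $m_\ell\to0$. We can therefore list the entries of $t$ below $1$ in non-decreasing order, padding with ones if there are finitely many. This leaves $\Pi_t$ unchanged and replaces each set $\{\ell:t_\ell\le\tau\}$, for $\tau<1$, by an initial segment of the same size. Since $b_{k,\ell}$ is non-increasing in $\ell$, no $F_k(t)$ decreases.
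\end{proof}

\section{Adversarial values}\label{sec:adv}

We first identify the optimal competitive ratio and then estimate it.

\subsection{The optimal algorithm in the two sampling models}
Define
\begin{equation}\label{eq:v}
v(p)=\sup_{p\le t_1\le t_2\le\dots\le1}\ \inf_{k\ge1}\frac{F_k(t)}{1-p^k}.
\end{equation}
We have $v(p)\le1$, since $F_k\le1$ on feasible solutions.

\begin{thm}\label{thm:opt}
Let $p\in[0,1)$. The supremum in \eqref{eq:v} is attained. For any maximizer $t^*$, the competitive ratio of $\ALG_{t^*}$ under independent sampling is non-increasing in $N$ and tends to $v(p)$. Moreover, for $N\ge2$ both $\alpha_{N,p}$ and $\beta_{N,p}$ equal
\[
v(p)+O\left(\frac{\ln N}{(1-p)^2\sqrt N}\right).
\]
In particular, $\alpha(p)=\beta(p)=v(p)$.
\end{thm}

\begin{proof}
Threshold sequences form a compact set in the product topology. The map $t\mapsto q_t(\tau,\ell)$ is upper semicontinuous, because $\Pi_t(\tau)$ is the infimum of its partial products and $\{t:t_\ell\le\tau\}$ is closed. Since $q_tb_{k,\ell}\le k$, Fatou's lemma shows that each $F_k(t)$ is upper semicontinuous. So is the infimum in \eqref{eq:v}, and a maximizer exists.

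By Lemma~\ref{lem:alg} and \eqref{eq:ratio}, the ratio of $\ALG_{t^*}$ is at least $v(p)$ for every $N$. Adding a worst item changes no other relative rank and can only preempt a selection, so this ratio is non-increasing in $N$.

Let $K=\lceil\ln N/(1-p)\rceil$, so that $p^K\le1/N$, and let $\varepsilon=K/((1-p)\sqrt N)$. We may assume $K\le N$, as otherwise the error bound is trivial. Consider an algorithm with ratio $\rho$ in either model. Lemma~\ref{lem:disc} and Theorem~\ref{thm:structure} give a threshold sequence $t$ with $F_k(t)\ge\rho(1-p^k)-O(K/\sqrt N)$ for $k\le K$. For $k>K$ we have $F_k(t)\ge F_K(t)$. Hence $v(p)\ge\rho-O(\varepsilon)$.

It remains to give an algorithm for dependent sampling. Draw $B\sim\Bin(N,p)$ and run $\ALG_{t^*}$ as if the information set had size $B$, taking nothing if it picks one of the first $H$ items. A given item belongs to exactly one of the two information sets with probability $\E|B-H|/N=O(1/\sqrt N)$. Thus, for $k\le K$,
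\[
\PP(J\le k)\ge v(p)(1-p^k)-O(K/\sqrt N),\qquad\PP(J^*\le k)\le1-p^k+O(K/\sqrt N).
\]
For $k>K$ the quotient in \eqref{eq:ratio} is at least $\PP(J\le K)$. Hence $\alpha_{N,p}\ge v(p)-O(\varepsilon)$.
\end{proof}

\subsection{Bounds for different values of $p$}

\subsubsection*{The case $p\le1/e$}
Here $\alpha(p)=1/(e(1-p))$, as found in \cite{CCES}. Indeed, $F_1(t)\le t_1\ln(1/t_1)\le1/e$ for every threshold sequence. Conversely, $d\tau/\tau$ is a probability measure on $[1/e,1]$ under which $1-\tau$ has mean $1/e\ge p$. For $t=(1/e,1,1,\dots)$, Jensen's inequality therefore gives
\[
F_k(t)=\frac1e\sum_{j=1}^k\int_{1/e}^1(1-\tau)^{j-1}\,\frac{d\tau}{\tau}\ge\frac{1-p^k}{e(1-p)}.
\]

\subsubsection*{General $p$ and the limit as $p\to1$}
We now use Lemma~\ref{lem:key} a second time.

\begin{thm}\label{thm:bounds}
For every $p\in(0,1)$, equation \eqref{eq:tilde} has a unique solution $\tilde\alpha(p)\in(0,1)$, and
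\[
p\,\alpha^*\le\frac{p\ln(1/p)}{1-p}\,\alpha^*\le\tilde\alpha(p)\le\alpha(p)\le\alpha^*.
\]
In particular, $\tilde\alpha(p)$ and $\alpha(p)$ both tend to $\alpha^*$ as $p\to1$.
\end{thm}

\begin{proof}
Write $\lambda=\ln(1/p)$. We construct thresholds, prove the upper bound, and then compare the two.

\smallskip
\emph{The thresholds.} Let $t$ be a threshold sequence. If exactly $n$ of $t_1,\dots,t_k$ are at most $\tau$, then $\sum_{\ell:\,t_\ell\le\tau}b_{k,\ell}(\tau)\ge\sum_{\ell\le n}b_{n,\ell}(\tau)=n\tau$. Therefore
\begin{equation}\label{eq:diag}
F_k(t)\ge\sum_{j=1}^k\int_{t_j}^1\Pi_t(\tau)\,d\tau.
\end{equation}
Fix $a\in(0,1)$ and let $m_\ell=a(1-p)p^{\ell-1}$ for $\ell\ge0$. Define $\Phi$ and $\theta$ from $m_1,m_2,\dots$ by \eqref{eq:Phi}, noting that $\Phi\ge1-a>0$. Set $t_j=\theta(m_{j-1})$ for $j\ge1$. Then $t_1=e^{-L(a)}$, where
\begin{equation}\label{eq:L}
L(a)=\int_0^{m_0}\frac{dx}{\Phi(x)}=\int_0^1\frac{dy}{1/m_0-\sum_{\ell\ge1}(p^\ell-y)^+}.
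\end{equation}
Suppose that $L(a)\le\lambda$. Then $t_1\ge p$, so $t$ is a threshold sequence. For $\tau\ge t_1$ we have $\Pi_t(\tau)=(t_1/\tau)\,\Pi_{(t_2,t_3,\dots)}(\tau)$, and Lemma~\ref{lem:key} applied to $(t_2,t_3,\dots)$ gives
\[
\int_{t_j}^1\Pi_t(\tau)\,d\tau=t_1m_{j-1}\ge a(1-p)p^{j-1}.
\]
By \eqref{eq:diag}, $F_k(t)\ge a(1-p^k)$ for all $k$. We have shown that
\begin{equation}\label{eq:imp}
L(a)\le\lambda\quad\Longrightarrow\quad a\le\alpha(p).
\end{equation}

\smallskip
\emph{The upper bound.} Let $a=\alpha(p)$, which we may assume positive, and let $q=q_{t^*}$. Put
\[
y(\tau)=\frac1{a(1-p)}\int_\tau^1S_q(u)\,du.
\]
Split the integral defining $F_k(q)$ at $\tau$. Before $\tau$ use $b_{k,\ell}\le1$, and after $\tau$ use \eqref{eq:feas} and $\sum_\ell b_{k,\ell}(u)=ku$. For every $k\ge0$ and $\tau\in[p,1]$ this gives
\[
a(1-p^k)\le F_k(q)\le1-S_q(\tau)+k\,a(1-p)\,y(\tau).
\]
The case $k=1$, $\tau=p$ shows that $y(p)\ge1$, while $y(1)=0$. Now fix $\tau$ with $y=y(\tau)\in(0,1)$, and average over a Poisson variable $k$ of mean $\ln(1/y)/(1-p)$. Since $\E(p^k)=y$, we get $S_q(\tau)\le1-ag(y)$. Equivalently, $-(1-p)y'\le1/a-g(y)$. Hence
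\[
I(a)=\int_{\{\tau:\,0<y(\tau)<1\}}\frac{-y'(\tau)}{1/a-g(y(\tau))}\,d\tau\le\int_p^1\frac{d\tau}{1-p}=1,
\]
and so $\alpha(p)\le\alpha^*$.

\smallskip
\emph{The comparison.} Let $a_0=\alpha^*p\lambda/(1-p)$. Since $1-p\le\lambda\le(1-p)/p$, we have $p\alpha^*\le a_0\le\alpha^*$. For $a=a_0$ we have $m_0=\lambda\alpha^*$. Also,
\[
\sum_{\ell\ge1}(p^\ell-y)^+\le\int_0^\infty(p^u-y)^+\,du=\frac{g(y)}{\lambda}.
\]
Thus \eqref{eq:L} gives $L(a_0)\le\lambda I(\alpha^*)=\lambda$. On the other hand, \eqref{eq:imp} and the upper bound give $L(a)>\lambda$ for $a\in(\alpha^*,1)$. By \eqref{eq:L}, $L$ is continuous and strictly increasing on $(0,1)$. So $L(a)=\lambda$ has a unique root, which is at least $a_0$ and, by \eqref{eq:imp}, at most $\alpha(p)$. Integrating over the linear pieces of $\Phi$ shows that $L(a)=\lambda$ is exactly equation \eqref{eq:tilde} (Appendix~\ref{app:B}).
\end{proof}

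\appendix

\section{Proofs of Section \ref{sec:thresholds}}\label{app:A}

\subsection{Proof of Lemma \ref{lem:alg}}
Condition on item $j$ arriving at time $\tau$ and on the set $A$ of earlier items. This fixes the relative rank of $j$, and the arrival times in $A$ are independent and uniform in $[0,\tau]$. With probability $\prod_{r\le|A|}\min(1,t_r/\tau)\ge\Pi_t(\tau)$, the $r$-th best item of $A$ arrives before $t_r$ for every $r\le|A|$. On this event, any item of $A$ arriving at or after $t_\ell$ is preceded by the $\ell$ best items of $A$, so it is not an $\ell$-local maximum. The algorithm therefore reaches item $j$.

Item $j$ is an $\ell$-local maximum when $A$ contains exactly $\ell-1$ of the items $1,\dots,j-1$. Hence
\[
\PP(J=j)\ge\sum_{\ell=1}^j\int_{t_\ell}^1\Pi_t(\tau)\binom{j-1}{\ell-1}\tau^{\ell-1}(1-\tau)^{j-\ell}\,d\tau.
\]
The sum of the right-hand side over $j\le k$ is $F_k(t)$.\qed

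\subsection{Proof of Lemma \ref{lem:disc}}
Let $x_{i,\ell}$ be the probability of stopping at position $i$ with an $\ell$-local maximum, which is zero for $i>N$. Let $r_i$ be the probability of not stopping before position $i$. The relative rank at position $i\le N$ is uniform on $\{1,\dots,i\}$ and independent of the past, so $x_{i,\ell}\le r_i/i$.

Let $Z_{k,i}$ count the items of $\{1,\dots,k\}$ in the first $i$ positions. The $\ell$-th best item in these positions belongs to $\{1,\dots,k\}$ exactly when $Z_{k,i}\ge\ell$. The set of the first $i$ items is independent of their relative order, so
\begin{equation}\label{eq:finite}
\PP(J\le k)=\sum_{i=1}^N\sum_{\ell=1}^kx_{i,\ell}\,\PP(Z_{k,i}\ge\ell).
\end{equation}

Let $M=\lceil\sqrt N\rceil$. For $\tau\in(p,1)$ and $i=\lceil\tau N\rceil+M$, define $q(\tau,\ell)=Nx_{i,\ell}$ if $\ell\le M$, and $q(\tau,\ell)=0$ otherwise. The shift by $M$ makes $q$ feasible:
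\[
\tau q(\tau,\ell)+\int_p^\tau\sum_sq(u,s)\,du\le(i-M)\frac{r_i}{i}+(1-r_i)+M\frac{r_i}{i}=1.
\]

The claimed inequality is trivial for $k>M$, so let $k\le M$. Positions $i<pN+M+1$ contribute to \eqref{eq:finite} at most the probability that one of the items $1,\dots,k$ occupies such a position in the online set. This is at most $k\,\E(pN+M+1-H)^+/N=O(k/\sqrt N)$.

Every other position $i\le N$ corresponds to an interval of length $1/N$ inside $(p,1)$, on which $|\tau-i/N|\le(M+1)/N$. Drawing $k$ positions with replacement instead of without changes any probability by at most $k^2/N$. On that interval, therefore,
\[
\bigl|\PP(Z_{k,i}\ge\ell)-b_{k,\ell}(\tau)\bigr|\le\frac{k^2}{N}+k\Bigl|\tau-\frac iN\Bigr|=O(k/\sqrt N).
\]
Since $\sum_{i,\ell}x_{i,\ell}\le1$, the lemma follows from \eqref{eq:finite}.\qed

\section{The equation for $\tilde\alpha(p)$}\label{app:B}
Take $m_\ell=a(1-p)p^{\ell-1}$ as in the proof of Theorem~\ref{thm:bounds}. The function $\Phi$ equals $1$ on $[m_1,m_0]$. For $i\ge1$ it has slope $i$ on $[m_{i+1},m_i]$, and
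\[
\Phi(m_i)=1-a(1-p^{i-1})+(i-1)m_i=\gamma_i.
\]
Consequently,
\[
L(a)=m_0-m_1+\sum_{i\ge1}\frac{\ln\gamma_i-\ln\gamma_{i+1}}{i}=\frac{a(1-p)^2}{p}-\sum_{i\ge1}\frac{\ln\gamma_{i+1}}{i(i+1)},
\]
where we summed by parts using $\gamma_1=1$ and $1-a\le\gamma_i\le1$. Thus $L(a)=\ln(1/p)$ is equation \eqref{eq:tilde}.\qed

\end{document}
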